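\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue, linkcolor=blue}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Multi-speed wave systems without symmetry]
{Critical Curve and Sharp Lifespan for Three-Dimensional Wave Systems with Distinct Speeds, without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
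For the system
\[
 u_{tt}-c_1^2\Delta u=|v_t|^p,\qquad v_{tt}-c_2^2\Delta v=|u_t|^q,\qquad c_1\ne c_2,
\]
in three space dimensions, Dai, Liu and Wang showed that
$\Gamma(p,q)=2+\max\{1/p,1/q\}-pq=0$ is the critical curve when the data are radial and $1<p,q<2$.
We remove both restrictions. For all $p,q>1$, small compactly supported data in
$H^{s+1}\times H^s$, $s>3/2$, have global solutions if $\Gamma<0$.
If $\Gamma\ge0$, all nonzero data in this class lead to blow-up, whatever their sign or size.
We also prove matching upper and lower bounds for the lifespan, below and on the critical curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&u_{tt}-c_1^2\Delta u=|v_t|^p, &&(t,x)\in[0,T)\times\R^3,\\
&v_{tt}-c_2^2\Delta v=|u_t|^q, &&(t,x)\in[0,T)\times\R^3,\\
&(u,u_t)|_{t=0}=\ep(f_1,g_1), &&(v,v_t)|_{t=0}=\ep(f_2,g_2),
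\end{aligned}
\right.
\end{equation}
with speeds $c_1,c_2>0$, powers $p,q>1$ and amplitude $\ep>0$.
The profiles are real-valued and, for some $s>3/2$,
\begin{equation}\label{eq:data}
 (f_i,g_i)\in H^{s+1}(\R^3)\times H^s(\R^3)\ \text{ have compact support},\qquad i=1,2.
\end{equation}
We ask for which $(p,q)$ small solutions are global, and how long they live otherwise.

For the scalar equation $u_{tt}-\Delta u=|u_t|^p$ on $\R^n$, the dividing power is
the Glassey exponent $1+2/(n-1)$. Blow-up up to this power is due to John \cite{John}
and Zhou \cite{Zhou}, among others. Above it, global existence holds for $n=2,3$
\cite{Sideris,HT,Tzvetkov}, and for radial data in higher dimensions \cite{HWY}.
In the nonradial results just quoted, the power is larger than $2$.

Now let $p\le q$ in \eqref{eq:system}. If $c_1=c_2$, the radial threshold is $q(p-1)=2$,
by Deng \cite{Deng} and Kubo, Kubota and Sunagawa \cite{KKS}. Upper bounds for the lifespan
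are in Ikeda, Sobajima and Wakasa \cite{ISW}. Dai, Liu and Wang \cite{DLW2} recently proved
matching lower bounds for radial data, in dimensions $n\ge3$ with $p,q<n/(n-2)$.

If $c_1\ne c_2$, the interaction is weaker. Radial global existence for $q(p-1)>1$ was
proved in \cite{KKS}, and Xu \cite{Xu} found a region of blow-up. The work closest to ours
is that of Dai, Liu and Wang \cite{DLW}, who discovered the quantity
\[
 \Gamma=\Gamma(p,q)=2+\max\Big\{\frac1p,\frac1q\Big\}-pq .
\]
For radial data, they obtained global existence when $\Gamma<0$ and $p,q<2$.
For radial data with $f_i=0$ and $0\le g_i\not\equiv0$, they showed that the lifespan
$T_\ep$ satisfies
\begin{equation}\label{eq:DLW}
 T_\ep\le C\ep^{-\frac{pq-1}{\Gamma}}\quad(\Gamma>0),\qquad
 \log T_\ep\le C\ep^{-(2p+1)}\quad(\Gamma=0).
\end{equation}
Even for radial data, these results leave open the unbounded region
\[
 q\ge2,\qquad \frac{2p+1}{p^2}<q\le\frac1{p-1},
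\]
as well as the sharpness of \eqref{eq:DLW}. We know of no global existence result near the
curve $\Gamma=0$ without symmetry. Along this curve $1<p\le(1+\sqrt5)/2$, so the first
nonlinearity is not even $C^2$. The theorem below addresses these three questions.

\subsection{Main result}

Since the speeds are not ordered, the assumption $p\le q$ only fixes the labels.

\begin{theorem}\label{thm:main}
Let $c_1\ne c_2$ and $1<p\le q<\infty$, and assume \eqref{eq:data}.
\begin{enumerate}
\item \emph{Global existence.} If $\Gamma(p,q)<0$, then \eqref{eq:system} has a unique
global $C^1$-solution for all sufficiently small $\ep$.

\item \emph{Blow-up.} If $\Gamma(p,q)\ge0$ and $(f_1,g_1,f_2,g_2)\not\equiv0$, then
$T_\ep<\infty$ for every $\ep>0$.

\item \emph{Sharp lifespan.} If $\Gamma(p,q)\ge0$ and $(f_2,g_2)\not\equiv0$, then, for all
sufficiently small $\ep$,
\begin{equation}\label{eq:lifespan}
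\begin{cases}
 T_\ep\simeq\ep^{-\frac{pq-1}{\Gamma(p,q)}}, & \Gamma(p,q)>0,\\[1mm]
 \log T_\ep\simeq\ep^{-p(pq-1)}=\ep^{-(p+1)}, & \Gamma(p,q)=0,\ p<q,\\[1mm]
 \log T_\ep\simeq\ep^{-p(p-1)}=\ep^{-1}, & p=q=\frac{1+\sqrt5}2 .
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The first bound in \eqref{eq:DLW} is therefore optimal, while the second is not optimal at
any point of the curve. The lower bounds in \eqref{eq:lifespan} hold for all data
\eqref{eq:data}. When $p<q$ and $f_2=g_2=0$, we do not determine the order of $T_\ep$.
The class \eqref{eq:data} contains $C_c^3\times C_c^2$. It does not contain all of
$C_c^2\times C_c^1$, the regularity used in \cite{DLW} under radial symmetry.
\end{remark}

For existence, we cut the nonlinearities into dyadic time pieces and rescale each piece to
unit size. As is usual for several speeds (see Klainerman and Sideris \cite{KS}), we commute
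only with scaling and rotations, and the nonlinearity allows just over $3/2$ such derivatives.
There are two difficulties. First, each component is singular across both light cones, so we
take the pointwise bound from Kirchhoff's formula and trace inequalities instead of Sobolev
embedding. Second, fast rays can be tangent to the slow cone, where the source of the fast
wave concentrates. We avoid the resulting loss by using that the generator of the slow cone is
both a good derivative for the slow wave and elliptic on the characteristic set of the fast one.
The problem then reduces to inequalities for two sequences of numbers.

For blow-up, we prove the reverse inequalities for dyadic integrals of the sources.
The use of spherical means and positivity goes back to John \cite{John}. The lower bounds on
outgoing shells, and the use of the region between the two cones, come from \cite{DLW}.
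We combine them with Hardy's inequality to retain the contribution of every earlier dyadic
scale. This produces the sharp exponents on the critical curve.

\subsection{Self-similar coordinates and integral formulation}

A $C^1$-solution is a pair in $C^1([0,T)\times\R^3)$ that takes the data and solves
\eqref{eq:system} in distributions, and $T_\ep$ is the supremum of such $T$. The local energy
inequality gives uniqueness, forward and backward in time, and finite speed of propagation.
After a dilation in $x$ and a decrease of $s$, we assume throughout that
\[
 \max\{c_1,c_2\}=1,\qquad \tfrac32<s<\min\{2,\,p+\tfrac12,\,q+\tfrac12\}.
\]
Write $x=r\omega$ with $\omega\in\Sph$, let $\partial=(\partial_t,\nabla)$, and put
\[
 \Box_c=\partial_t^2-c^2\Delta,\quad L_c=\partial_t+c\partial_r,\quad
 Z=(S,\Omega)=(t\partial_t+r\partial_r,\ x\wedge\nabla),\quad \Delta_\omega=\sum\Omega_i^2 .
\]
Then $\Box_c\Omega=\Omega\Box_c$ and $\Box_cS=(S+2)\Box_c$. For a source supported in $t>0$,
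the forward solution is
\begin{equation}\label{eq:kirchhoff}
 \Box_c^{-1}F(t,x)=\frac1{4\pi c^2}\int_{\R^3}\frac{F(t-|x-x'|/c,\,x')}{|x-x'|}\,dx' .
\end{equation}
For radial $F$, with $\rho_\pm=r\pm c(t-t')$, this becomes
\begin{align}
 r\,\Box_c^{-1}F&=\frac1{2c}\int_0^t\int_{|\rho_-|}^{\rho_+}r'F(t',r')\,dr'dt',\label{eq:rad1}\\
 r\,\partial_t\Box_c^{-1}F&=\frac12\sum_\pm\int_0^t\rho_\pm F(t',|\rho_\pm|)\,dt' .\label{eq:rad2}
\end{align}
On $t>0$ we also use the coordinates $y=r/t$ and $\xi=t\omega$. In these,
$Z=(\xi\cdot\nabla_\xi,\xi\wedge\nabla_\xi)$ and
\begin{equation}\label{eq:fields}
 t\partial_r=\partial_y,\qquad t\partial_t=S-y\partial_y,\qquad tL_c=S-(y-c)\partial_y .
\end{equation}
Set $f_{[y]}(\xi)=f(|\xi|,y\xi)$ and
\[
 \|f\|_{X_n^s}=\Big(\int_0^\infty\|f_{[y]}\|_{H^s(\R^3)}^n\,y^2dy\Big)^{1/n},\qquad n=1,2 .
\]
For fixed $n$, these spaces form a complex interpolation scale in $s$. For functions supported
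in a fixed compact subset of $\{t>0\}$ and integers $j\ge0$, we have
$\|f\|_{X_2^j}\simeq\sum_{|\alpha|\le j}\|Z^\alpha f\|_{L^2(\R^4)}$. Consequently
\begin{equation}\label{eq:embed}
 \|f\|_{X_1^s}\les\|f\|_{X_2^s}\les\|f\|_{H^s(\R^4)} .
\end{equation}
When we interpolate, support conditions are imposed by fixed cutoffs. The constants in $\les$
and $\simeq$ are independent of $\ep$ and of all dyadic parameters.

Section~\ref{sec:est} contains the estimates for one dyadic piece.
Section~\ref{sec:exist} proves part (1) and the lower bounds in part (3).
Section~\ref{sec:blow} proves part (2) and the upper bounds.

\section{Estimates for Localized Sources}\label{sec:est}

\subsection{Composition and local theory}

Composition estimates above the H\"older regularity of the nonlinearity are due to
Bourdaud and Meyer \cite{BM}, Oswald \cite{Oswald} and Kateb \cite{Kateb}; in particular,
\eqref{eq:comp2} is known. We give a proof because we need the form \eqref{eq:comp1}, in which
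the Sobolev norm falls on $f'$ only.

\begin{lemma}[Composition]\label{lem:comp}
Let $m>1$, $3/2<s<\min\{2,m+1/2\}$, and let $I$ be a compact interval. For real $f$,
\begin{align}
 \|(|f|^m)'\|_{H^{s-1}(I)}&\les\|f\|_{L^\infty(I)}^{m-1}\|f'\|_{H^{s-1}(I)},\label{eq:comp1}\\
 \||f|^m\|_{H^s(\R^n)}&\les\|f\|_{L^\infty(\R^n)}^{m-1}\|f\|_{H^s(\R^n)},\qquad n\ge1.\label{eq:comp2}
\end{align}
\end{lemma}

\begin{proof}
Normalize $|I|=\|f\|_\infty=1$. Put $\gamma=s-1$, $g=f'$, $\varphi(z)=|z|^{m-2}z$ and
\[
 H(x)=|g(x)|+\sup_{x'\in I}\frac{|g(x)-g(x')|}{|x-x'|^\gamma}.
\]
Then $\|H\|_{L^2(I)}\les\|g\|_{H^\gamma(I)}$. Indeed, after extending $g$ to $\R$,
\[
 g(x)-g(x')=C\int\big(|x-z|^{\gamma-1}-|x'-z|^{\gamma-1}\big)\,|D|^\gamma g(z)\,dz .
\]
Fix $1/\gamma<\rho<2$. H\"older's inequality, on $|z-x|\le2|x-x'|$ and on the dyadic annuli
outside it, bounds this by $C|x-x'|^\gamma(M\big||D|^\gamma g\big|^\rho)^{1/\rho}(x)$.
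Here $M$ is the maximal operator, which is bounded on $L^{2/\rho}$.

Since $(|f|^m)'=m\varphi(f)g$ and $|\varphi(f)|\le1$, it suffices to prove
\begin{equation}\label{eq:comp3}
 \iint_{I\times I}g(x)^2\,\frac{|\varphi(f(x))-\varphi(f(x'))|^2}{|x-x'|^{1+2\gamma}}\,dx'dx\les\|H\|_{L^2}^2 .
\end{equation}
If $g(x)\ne0$, let $\delta_x\in(0,1]$ be the largest number such that $|g-g(x)|\le|g(x)|/2$ on
$I_x=I\cap[x-\delta_x,x+\delta_x]$. Either $\delta_x=1$, or equality is attained in $I_x$.
Also $f$ is monotone on $I_x$, and $|I_x|\ge\delta_x$. Hence
\begin{equation}\label{eq:stop}
 |g(x)|\delta_x^{-\gamma}\les\inf_{I_x}H,\qquad |g(x)|\delta_x\le4 .
\end{equation}
The first bound handles the region $|x-x'|>\delta_x$ in \eqref{eq:comp3}.

Choose $\beta\in(\gamma-\frac12,\gamma)$ with $\beta\le m-1$. On $[-1,1]$,
\[
 |\varphi(z)-\varphi(z')|\les\min\{|z-z'|^\beta,\ |z|^{\beta-1}|z-z'|\}.
\]
For $x'\in I_x$ we have $|f(x)-f(x')|\le2|g(x)||x-x'|$. The remaining region therefore
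contributes at most $C\int_{g\ne0}|g|^{2+2\gamma}|f|^{2\beta-2\gamma}$.
Since $2\beta-2\gamma>-1$, the substitution $z=f$ and \eqref{eq:stop} give
\[
 \int_{I_x}|g|^{2+2\gamma}|f|^{2\beta-2\gamma}\les|g(x)|^{1+2\gamma}
 \les g(x)^2\delta_x^{1-2\gamma}\les\int_{I_x}H^2 .
\]
Any compact subset of $\{g\ne0\}$ is covered by finitely many $I_x$ with overlap at most two.
This proves \eqref{eq:comp3}, and so \eqref{eq:comp1}. Summing over overlapping unit intervals
gives \eqref{eq:comp2} for $n=1$. The general case follows because the $H^s(\R^n)$ norm is
equivalent to the sum of the $L^2(\R^{n-1};H^s(\R))$ norms in the coordinate directions.
\end{proof}

\begin{lemma}[Local theory]\label{lem:local}
We have $T_\ep>0$ for every $\ep$. Given $T>0$, for small $\ep$ we have $T_\ep>T$, and $u,v$
are $O(\ep)$ in $C^1([0,T]\times\R^3)\cap H^{s+1}((0,T)\times\R^3)$.
\end{lemma}

\begin{proof}
If $\ep$ or $T$ is small, the energy inequality and \eqref{eq:comp2} bound the first derivatives
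of the Picard iterates by $C\ep$ in $C([0,T];H^s)\subset L^\infty$.

The following convergence argument will be used again. Suppose only that the time derivatives
of the iterates are uniformly bounded on $[0,T]\times\R^3$. Then \eqref{eq:comp2} is a linear
bound, and Gronwall's argument bounds their first derivatives in $C([0,T];H^s)$. The differences
of successive iterates are $O((CT)^n/n!)$ in the energy norm. By interpolation, the iterates
converge in $C^1$ to a solution.

For small $\ep$, the equations now give $\partial_t^j(u,v)=O(\ep)$ in $L^\infty H^{s+1-j}$ for
$j\le3$. Finally, $L^2H^{s+1}\cap H^3H^{s-2}\subset H^{s+1}((0,T)\times\R^3)$.
\end{proof}

\subsection{Linear estimates}

In the rest of this section, $(c,c')$ is either $(c_1,c_2)$ or $(c_2,c_1)$. Put
\[
 \eta=\tfrac1{20}\min\{c,c',|c-c'|\},\qquad I=[\tfrac12,2],\qquad \cK=\{t\in I,\ r\le t\}.
\]
Fix $\vt\in C_c^\infty((-\eta,\eta);[0,1])$ with $\vt=1$ on $[-\eta/2,\eta/2]$, and let
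$\vt_b=\vt(y-b)$. Fix $\zeta=\zeta(t)\in C_c^\infty((\frac14,4))$ with $\zeta=1$ on $[\frac13,3]$.
Write $D_Tf(t,x)=Tf(Tt,Tx)$.

For $b\in\{c,c'\}$, let $[f]_b$ be the infimum of $\|h\|_{L^2(\R^3)}+\|\kappa\|_{L^1(\R)}$ over
all $h,\kappa\ge0$ such that
\[
 |\partial_tf|\le h(x)+\kappa(y),\qquad |L_bf|\le h(x)\qquad\text{a.e.\ on }\{|y-b|\le4\eta\}.
\]
When $c'<c$, let $\Pi=\pi(D_{t,x})$, where $\pi(\Xi_0,\Xi')$ is a fixed symbol of order zero.
We take $\pi=1$ on $\{|\Xi|\le1\}$ and on a conic neighborhood of $\{|\Xi_0|=c|\Xi'|\}$, and
$\pi=0$ where $|\Xi|\ge2$ and $|\Xi_0|\le\frac{c+c'}2|\Xi'|$.

A real function $F\in C(\R^4)\cap H^s(\R^4)$ supported in $\cK$ is called a
\emph{$c$-source of size $N$} if
\begin{align}
 &|y-c'|\,|F|\le N,\tag{S1}\label{S1}\\
 &\|\vt_{c'}F\|_{X_1^s}+\|(1-\vt_{c'})F\|_{X_2^s}\le N,\tag{S2}\label{S2}\\
 &[F]_c\le N,\tag{S3}\label{S3}\\
 &\|\Pi(\vt_{c'}F)\|_{H^s(\R^4)}\le N\qquad\text{if }c'<c.\tag{S4}\label{S4}
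\end{align}
These conditions allow $F$ to concentrate like a surface measure on the other cone $y=c'$.

\begin{proposition}[Waves generated by one source]\label{prop:lin}
Let $F$ be a $c$-source of size $N$, and put $\phi=\Box_c^{-1}F$ and $w=\phi_t$. Then
$\partial\phi\in C(\R^4)\cap H^s_{\rm loc}(\R^4)$, and
\begin{equation}\label{eq:support}
 \supp\phi\subset\{t\ge\tfrac12,\ r\le t,\ |r-ct|\le4\}.
\end{equation}
For all $T\ge1/2$,
\begin{align}
 &\|\zeta D_T\partial\phi\|_{X_2^s}\les T^{-1/2}N,\label{W1}\\
 &|w|\les N/t,\label{W2}\\
 &[w]_{c'}\les N.\label{W3}
\end{align}
If $c<c'$, then also, for a.e.\ $|\sigma|\le2\eta$,
\begin{equation}\label{W4}
 \big\|L_c(rD_Tw)|_{r=ct+\sigma}\big\|_{L^2(\Sph;H^{s-1}(I))}\les T^{-1/2}N .
\end{equation}
\end{proposition}

\begin{proof}
The support property follows from \eqref{eq:kirchhoff}. On sources with fixed compact support,
$\partial\Box_c^{-1}$ is continuous from $H^s(\R^4)$ to $C(\R;H^s)\cap H^s_{\rm loc}(\R^4)$,
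by the energy inequality and interpolation. This gives the regularity. Together with
\eqref{eq:embed}, it also lets us mollify any piece of $F$, slightly enlarging its support,
when we prove a bound that involves only its $X_n^s$ and $L^\infty$ norms. We write $L=L_c$.

\medskip
\noindent\textbf{Step 1. Energy estimates.}
Let $\psi$ be a forward solution with source in $C_c^\infty(\{t>0\})$. Put
$\cE(\psi)=\iint|\psi_t\,\Box_c\psi|\,dxdt$ and $e=\frac12(\psi_t^2+c^2|\nabla\psi|^2)$.
The density of energy flux out of $\{r\ge\la t+\sigma\}$ is
\[
 \la e+c^2\psi_t\psi_r=(\la-c)e+\tfrac c2\big(|L\psi|^2+c^2r^{-2}|\Omega\psi|^2\big).
\]
Moreover $|L(r\psi)|^2=|rL\psi|^2+cL(r\psi^2)$, and the last term integrates to zero along each
outgoing ray. Thus, uniformly in $t$, $\sigma\in\R$ and $\la\ge c$,
\begin{multline}\label{eq:flux}
 \|\partial\psi(t)\|_{L^2}^2+(\la-c)\int_{r=\la t}|\partial\psi|^2r^2\,dtd\omega\\
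 +\int_{r=ct+\sigma}\big(|rL\psi|^2+|L(r\psi)|^2+|\Omega\psi|^2\big)\,dtd\omega\les\cE(\psi).
\end{multline}
Let $f$ be smooth with support in a fixed compact subset of $\{t>0\}$. Then
\begin{equation}\label{eq:energy}
 \sum_{|\alpha|\le j}\cE(Z^\alpha\Box_c^{-1}f)^{1/2}\les\|f\|_{X_n^j},\qquad j=0,1,2,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(A)] $n=2$;
\item[(B)] $n=1$, $c<c'$, and $\supp f\subset\{|y-c'|\le2\eta\}$.
\end{itemize}
Indeed, $\cE(\psi)\les\|\Box_c\psi\|_{X_n^0}\cE(\psi)^{1/2}$, by the first term of \eqref{eq:flux}
in case (A) and by the second in case (B). Commuting with $Z$ gives \eqref{eq:energy}. Since
$\|\zeta D_T\partial\psi\|_{L^2(\R^4)}\les T^{-1/2}\cE(\psi)^{1/2}$, interpolation yields in both cases
\begin{equation}\label{eq:energy2}
 \|\zeta D_T\partial\Box_c^{-1}f\|_{X_2^s}\les T^{-1/2}\|f\|_{X_n^s}.
\end{equation}
By \eqref{S2}, this proves \eqref{W1} except for the piece $f=\vt_{c'}F$ when $c'<c$.

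For that piece, let $E$ be the Fourier multiplier with symbol
$(1-\pi)/(c^2|\Xi'|^2-\Xi_0^2)$, which has order $-2$. Take $\zeta_0\in C_c^\infty(\{t>0\})$
equal to $1$ near $\cK$. Then
\[
 \Box_c^{-1}f=\zeta_0Ef+\Box_c^{-1}\big(\zeta_0\Pi f-[\Box_c,\zeta_0]Ef\big).
\]
The kernel of $E$ is smooth off the origin, so the commutator term is $O(\|f\|_{L^1})=O(N)$ in $H^2$.
By \eqref{S4} and \eqref{eq:embed}, the second summand is covered by case (A).

The commutator of $Z$ with a Fourier multiplier is a multiplier of the same order. Also
$\|f\|_{H^{-1}(\R^4)}\les\|f\|_{X_1^0}$ for $f$ supported near $\cK\cap\{|y-c'|\le\eta\}$,
by duality with the trace theorem on the cones $y=\text{const}$. Hence
\[
 \|\partial(\zeta_0Ef)\|_{X_2^j}\les\sum_{|\alpha|\le j}\|Z^\alpha f\|_{H^{-1}}\les\|f\|_{X_1^j},
 \qquad j=0,2 .
\]
We interpolate. As $\zeta_0Ef$ contributes only for bounded $T$, \eqref{W1} follows.

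\medskip
\noindent\textbf{Step 2. Pointwise estimate.}
Fix $(t,x)$ in the set \eqref{eq:support}. For $x'\in\R^3$ put
\[
 d=|x'-x|,\quad\theta=\frac{x'-x}d,\quad t'=t-\frac dc,\quad y'=\frac{|x'|}{t'},\quad f^*(x')=f(t',x').
\]
All integrals in $x'$ below are restricted to the bounded set where $\frac14\le t'\le4$ and
$y'\le2$. On this set $d\gtrsim t$ if $t\ge8$, so
$\|d^{-1}\|_{L^2}+\|d^{-2}\|_{L^1}\les1/t$. We split $F$ into three pieces.

\smallskip
\emph{The piece $f=\vt_cF$.} By \eqref{S1} and \eqref{S3}, $|f_t|\les N+h(x)+\kappa(y)$ on $\supp f$,
with $\|h\|_{L^2}+\|\kappa\|_{L^1}\les N$. The operator \eqref{eq:kirchhoff} is positive, and
$N+h$ contributes $O(N/t)$ by the Cauchy--Schwarz inequality. For $\kappa$ we use \eqref{eq:rad1}.
There $|r'+ct'-ct|\le r$, so for fixed $r'/t'$ the variable $t'\in I$ ranges over an interval of
length $O(\min\{r,1\})$. The contribution is $O(\|\kappa\|_{L^1}/(1+r))=O(N/t)$. The resulting
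bound holds almost everywhere, and hence everywhere by continuity.

\smallskip
The other two pieces vanish near $y=c$, and we may take them smooth. With
$Z'=(x'\cdot\nabla_{x'},x'\wedge\nabla_{x'})$, the chain rule gives
\[
 (Z_if)^*=Z_i'f^*+e_i\,(f_t)^*,\qquad
 (e_0,\dots,e_3)=\Big(t'+\frac{x'\cdot\theta}c,\ \frac{x'\wedge\theta}c\Big).
\]
Here $\sum e_i^2=|t'\theta+x'/c|^2\ge t'^2(1-y'/c)^2$. Suppose that $\sum a_ie_i=1$, $|a_i|\les1$
and $|\nabla a_i|\les1+d^{-1}$ near $\supp f^*$. Integration by parts in \eqref{eq:kirchhoff} gives
\begin{equation}\label{eq:ibp}
 |\partial_t\Box_c^{-1}f(t,x)|\les\int d^{-1}\sum_i|a_i||(Z_if)^*|\,dx'+\int(d^{-1}+d^{-2})|f^*|\,dx' .
\end{equation}

\emph{The piece $f=\vt_0F$.} Here $e_0\gtrsim1$, and we take $a=(1/e_0,0,0,0)$. The second
integral is $O(N/t)$ by \eqref{S1}. The map $x'\mapsto x'/t'$ has Jacobian $t'^{-4}e_0\gtrsim1$.
It is injective where $y'<c$, because a timelike ray meets the backward cone at most once.
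Sobolev embedding in one variable, with $s-1>1/2$, now gives
\[
 \|(Sf)^*\|_{L^2}^2\les\iint\sup_{\tau}|Sf(\tau,\tau y\omega)|^2\,y^2dyd\omega\les\|f\|_{X_2^s}^2 .
\]
So the first integral is also $O(N/t)$.

\smallskip
\emph{The piece $f=(1-\vt_0-\vt_c)F$.} We have $\|f\|_{X_1^s}\les N$, and we take
$a_i=e_i/\sum e_l^2$. On the support, $y'\gtrsim1$ and $|\nabla y'|\ge|1-y'/c|/t'\gtrsim1$.
We apply the coarea formula with the level surfaces
\[
 O_y=\{y'=y\}=\{x':|x'|+(y/c)|x'-x|=yt\}.
\]
Each $O_y$ bounds a convex set, so its area inside any ball of radius $\delta$ is at most
$4\pi\delta^2$. By Schur's test, the Littlewood--Paley projection to frequency $\la\ge1$ maps
$L^2(\R^3)$ to $L^2(O_y)$ with norm $O(\la^{1/2})$. It maps $L^2$ to $L^\infty$ with norm
$O(\la^{3/2})$. Interpolating and summing, we get $H^{s-1}(\R^3)\subset L^\rho(O_y)$ uniformly,
for some $\rho>2$. Since $\rho'<2$, the area bound also gives $\|d^{-1}\|_{L^{\rho'}(O_y)}\les1/t$.
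On $O_y$ we have $f^*(x')=f_{[y]}(x'/y)$, and likewise for $Zf$. Therefore
\[
 \int d^{-1}\big(|(Zf)^*|+|f^*|\big)\,dx'\les t^{-1}\|f\|_{X_1^s}.
\]
If $t\ge8$ or $r\le\eta/100$, then $d\gtrsim1$ on the support, and \eqref{eq:ibp} is $O(N/t)$.

Otherwise we first subtract the radial function $\tilde f$ defined by
$\tilde f_{[y]}(\xi')=\zeta(|\xi'|)f_{[y]}(\xi)$, where $\xi=tx/|x|$ is fixed.
Since $H^s(\R^3)\subset C^{s-3/2}$, we have $\|\tilde f_{[y]}\|_{H^s}\les\|f_{[y]}\|_{H^s}$.
The function $(f-\tilde f)_{[y]}$ vanishes at $\xi$, and $|x'/y-\xi|\les d$ on $O_y$. Hence
\[
 \int_{O_y}d^{-2}|(f-\tilde f)^*|\les\|f_{[y]}\|_{H^s}\int_{O_y}d^{s-7/2}\les\|f_{[y]}\|_{H^s},
\]
and \eqref{eq:ibp} is $O(N)$ for $f-\tilde f$. For $\tilde f$ we use \eqref{eq:rad2}.
The quotients $\rho_\pm/t'$ are monotone in $t'$. Their derivatives have modulus at least
$\big||\rho_\pm|/t'-c\big|/t'\gtrsim1$ on the support. Changing variables bounds this
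contribution by $Cr^{-1}\|f\|_{X_1^s}\les N$. This proves \eqref{W2}.

\medskip
\noindent\textbf{Step 3. Regularity across the other cone.}
Let $J=[c'-5\eta,c'+5\eta]$ and $\Phi=(\phi_t,\nabla\phi)$. For $y\in J$, \eqref{eq:support}
confines $\xi$ to a fixed annulus. By \eqref{W1} and \eqref{S2},
\[
 \|\Phi\|_{L^2(J;H^s_\xi)}+\|F\|_{L^1(J;H^s_\xi)}\les N .
\]
The vector $\Phi$ solves a first-order system with characteristic speeds $0$ and $\pm c$,
none of which lies in $J$. Using \eqref{eq:fields}, we can solve for the normal derivative:
\begin{equation}\label{eq:normal}
 \partial_y\Phi=\sum_i\mathsf M_iZ_i\Phi+\mathsf aF,\qquad y\in J,
\end{equation}
with smooth matrices $\mathsf M_i$ and a smooth vector $\mathsf a$.

Put $\Phi_2=\int_{c'-5\eta}^y\mathsf aF\,dy'$ and $\Phi_1=\Phi-\Phi_2$. Then $Z\Phi_1$ is $O(N)$ in
\[
 L^2(J;H^{s-1})\cap H^1(J;H^{s-2})\subset H^{s-1}(J\times\R^3).
\]
Cut off in $y$, return to the variables $(t,x)$, and use $H^{s-1}(\R^4)\subset L^2_xL^\infty_t$.
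This gives $|Z\Phi_1|\le h_1(x)$ for $|y-c'|\le4\eta$, with $\|h_1\|_{L^2}\les N$. Next,
\[
 |Z\Phi_2|\le h_2(\omega):=\int_J\sup_\tau|Z(\mathsf aF)(\tau,\tau y'\omega)|\,dy',
 \qquad \|h_2\|_{L^2(\Sph)}\les N,
\]
by Minkowski's inequality and Sobolev embedding in $\tau$. Since $r$ is bounded here, we get
$|Z\Phi|\le h(x)$ with $\|h\|_{L^2}\les N$. Now \eqref{eq:fields} and \eqref{eq:normal} give
\[
 |\partial_tw|\les h+|F|,\qquad |L_{c'}w|\les h+|y-c'||F| .
\]
In the first bound, $|F|\les\|F_{[y]}\|_{H^s}$, which is $O(N)$ in $L^1(J)$.
In the second we use \eqref{S1}. This proves \eqref{W3}.

\medskip
\noindent\textbf{Step 4. The outgoing derivative.}
Let $c<c'$ and $\underline L=\partial_t-c\partial_r$. We have
\[
 (ct+r)\partial_t=cS+r\underline L,\qquad SL(r\psi)=L(rS\psi),\qquad
 \underline LL(r\psi)=r\Box_c\psi+c^2r^{-1}\Delta_\omega\psi .
\]
Together with $L=2\partial_t-\underline L$, these give
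\begin{align}
 (ct+r)L(r\psi_t)&=cL(rS\psi)+c^2\Delta_\omega\psi+r^2\Box_c\psi,\label{eq:id1}\\
 (ct+r)L^2(r\psi)&=2cL(rS\psi)+(r-ct)\big(c^2r^{-1}\Delta_\omega\psi+r\Box_c\psi\big).\label{eq:id2}
\end{align}
For $f$ as in (A) or (B), let $\psi=\Box_c^{-1}f$ and $\mathcal Rf=cL(rS\psi)+c^2\Delta_\omega\psi$.
Let $\Sigma$ be the part of a cone $r=ct+\sigma_0$ where $|y-c|\le4\eta$, with the measure
$dtd\omega$. We claim that, uniformly in $\sigma_0$,
\begin{equation}\label{eq:R}
 \|\mathcal Rf\|_{L^2(\Sigma)}\les\|f\|_{X_n^1},\qquad \|tL\mathcal Rf\|_{L^2(\Sigma)}\les\|f\|_{X_n^2}.
\end{equation}
The first bound follows from \eqref{eq:flux} and \eqref{eq:energy}. For the second, apply
\eqref{eq:id2} to $S\psi$. The same two estimates control every term except $\sigma_0r(S+2)f$.
This term vanishes on $\Sigma$ in case (B). In case (A), $|dy|=|\sigma_0|t^{-2}dt$ along the
generators of $\Sigma$, and $\sigma_0$ is bounded if $\Sigma$ meets $\supp f$. Thus
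\[
 \|\sigma_0r(S+2)f\|_{L^2(\Sigma)}^2\les\iint_{|y-c|\le4\eta}\sup_\tau|(S+2)f(\tau,\tau y\omega)|^2\,dyd\omega
 \les\|f\|_{X_2^2}^2 .
\]
This proves \eqref{eq:R}. Take $\sigma_0=T\sigma$, rescale, and interpolate between $X_n^1$
and $X_n^2$. By \eqref{S2},
\[
 \big\|(\mathcal RF)(Tt,Tx)|_{r=ct+\sigma}\big\|_{L^2(\Sph;H^{s-1}(I))}\les T^{-1/2}N .
\]
Finally, \eqref{eq:id1} gives
$L(rD_Tw)=(ct+r)^{-1}\,(\mathcal RF+r^2F)(Tt,Tx)$.
The term with $F$ occurs only for $T\le4$. It is $O(N)$ in $L^2(\Sph;H^1(I))$, because
$|F|\les N$ and $|LF|\le h(x)$ there, by \eqref{S1} and \eqref{S3}. This proves \eqref{W4}.
\end{proof}

\subsection{Nonlinear estimate}

Fix $0\le\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ for $t>0$.
For a nonnegative sequence $B=(B_j)_{j\ge0}$, define
\[
 \cQ_m(B;k)=\sum_{0\le i\le j\le k+1}2^{(i+j)/2}B_j\Big(\sum_{l=i}^{k+1}B_l\Big)^{m-1}.
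\]

\begin{proposition}[Source generated by a sum of waves]\label{prop:nonlin}
Let $m\in\{p,q\}$ and $k\ge1$. For $0\le j\le k+1$, let $G_j$ be a $c'$-source of size $B_j$, and put
\[
 z_j=D_{2^{k-j}}\partial_t\Box_{c'}^{-1}G_j,\qquad z=\sum_{j=0}^{k+1}z_j .
\]
Then $F=\chi(t)|z|^m$ is a $c$-source of size $C2^{-k}\cQ_m(B;k)$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:lin} with $c$ and $c'$ exchanged. The support and regularity
of $F$ follow from it and \eqref{eq:comp2}. Let $J_j=[-2^{j-k+4},2^{j-k+4}]$ and
\[
 \mu=\sum_jB_j\mathbf 1_{J_j},\qquad N=\sum_j2^{(j-k)/2}B_j\|\mu^{m-1}\|_{L^2(J_j)} .
\]
On $J_i\setminus J_{i-1}$ we have $\mu=\sum_{l\ge i}B_l$, where $J_{-1}=\emptyset$.
Thus $N\les2^{-k}\cQ_m(B;k)$, and it suffices to show that $F$ has size $CN$.
Since $\mu$ is nonincreasing in $|\sigma|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mu}
 \sup_\sigma|\sigma|\mu(\sigma)^m\le\int\mu^m=\sum_jB_j\int_{J_j}\mu^{m-1}\les N .
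\end{equation}
Let $t\ge\frac14$. By \eqref{eq:support}, $z_j$ vanishes unless $y-c'$ and $r-c't$ both lie
in $J_j$. So \eqref{W2} gives
\[
 |z|\les\mu(y-c'),\qquad |z|\les\mu(r-c't).
\]
With \eqref{eq:mu}, this proves \eqref{S1}.

By \eqref{eq:comp2},
\[
 \|F_{[y]}\|_{H^s}\les\mu(y-c')^{m-1}\sum_j\|(\zeta z_j)_{[y]}\|_{H^s}.
\]
The Cauchy--Schwarz inequality in $y$ and \eqref{W1} give $\|\vt_{c'}F\|_{X_1^s}\les N$.
Where $|y-c'|\ge\eta/2$, only the indices with $\eta/2\in J_j$ contribute. For these,
$2^{k-j}\simeq1$, and their sizes add up to $\mu(\eta/2)$. Hence \eqref{W1}, \eqref{W3},
the ordinary chain rule and \eqref{eq:mu} give
\[
 \|(1-\vt_{c'})F\|_{X_2^s}+[F]_c\les\mu(\eta/2)^m\les N .
\]
This proves \eqref{S2} and \eqref{S3}.

Now let $c'<c$. On $\mathcal B=\{t\in I,\ |r-c't|\le2\eta\}$ we use the coordinates
$(t,\sigma,\omega)$ with $\sigma=r-c't$. In them, $L_{c'}$ is differentiation in $t$. Write
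\[
 \vt_{c'}F=\psi W,\qquad \psi=\chi\vt_{c'}r^{-m}\in C_c^\infty(\operatorname{int}\mathcal B),\qquad W=|rz|^m .
\]
Let $W_0(\sigma,\omega)$ be the mean of $W$ over $t\in I$. Then $\|W_0\|_{L^1(\mathcal B)}\les N$
by \eqref{eq:mu}. Poincar\'e's inequality and \eqref{eq:comp1} give, on almost every ray,
\[
 \|W-W_0\|_{H^s(I)}\les\mu(\sigma)^{m-1}\sum_j\|L_{c'}(rz_j)\|_{H^{s-1}(I)} .
\]
The $j$th term vanishes unless $\sigma\in J_j$. So \eqref{W4} yields
$\|W-W_0\|_{L^2_{\sigma,\omega}H^s(I)}\les N$.

On $\supp\pi\cap\{|\Xi|\ge2\}$, the symbol of $L_{c'}$ has modulus at least
$|\Xi_0|-c'|\Xi'|\gtrsim|\Xi|$. Also $\mathcal B$ avoids $r=0$. The usual microlocal parametrix
\cite[Section~18.1]{Hormander} therefore gives
\[
 \|\Pi f\|_{H^{\nu+j}(\R^4)}\les\|L_{c'}^jf\|_{H^\nu(\R^4)}+\|f\|_{H^\nu(\R^4)},
 \qquad\supp f\subset\mathcal B,
\]
for real $\nu$ and integers $j\ge0$. Taking $\nu=0$, $j=0,2$, and interpolating, we get
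$\|\Pi(\psi(W-W_0))\|_{H^s}\les N$. For $\psi W_0$ we take $\nu=-3$ and $j=5$. Since
$L_{c'}W_0=0$ and $L^1\subset H^{-3}(\R^4)$, we get $\|\Pi(\psi W_0)\|_{H^2}\les N$.
This proves \eqref{S4}.
\end{proof}

\section{Global Existence and Lower Bounds for the Lifespan}\label{sec:exist}

\begin{theorem}[Long-time existence]\label{thm:exist}
Let $c_1\ne c_2$ and $1<p\le q$, and assume \eqref{eq:data}. For small $\ep$, we have
$T_\ep=\infty$ if $\Gamma<0$, and the lower bounds in \eqref{eq:lifespan} hold if $\Gamma\ge0$.
\end{theorem}

\begin{proof}
The system is invariant under $(u,v)\mapsto(\rho^{a}u(\rho\,\cdot),\rho^{b}v(\rho\,\cdot))$, where
$a+1=\frac{p+1}{pq-1}$ and $b+1=\frac{q+1}{pq-1}$. With a fixed $\rho$, we arrange that the data
are supported in $r\le1/2$. We move the initial time to $t=1/2$, so that solutions are
supported in $r\le t$.

\medskip
\noindent\textbf{Step 1. The data as a source.}
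Let $(u^\flat,v^\flat)$ be the solution on $[\frac12,3]$ given by Lemma~\ref{lem:local}.
Let $\beta(t)$ be smooth, with $\beta=0$ for $t\le\frac23$ and $\beta=1$ for $t\ge1$. Define
\[
 F_0=\Big(\beta-\sum_{j\ge1}\chi(2^{-j}t)\Big)|v_t^\flat|^p+2\beta'u_t^\flat+\beta''u^\flat,
\]
and define $G_0$ symmetrically. These functions are supported in $\cK$ and are $O(\ep)$ in
$C(\R^4)\cap H^s(\R^4)$. By \eqref{eq:embed} and $H^{s-1}(\R^4)\subset L_x^2L_t^\infty$,
$F_0$ is a $c_1$-source and $G_0$ is a $c_2$-source, both of size $O(\ep)$.

For an integer $K\ge1$, consider the truncated system
\begin{equation}\label{eq:trunc}
\begin{aligned}
 u&=\Box_{c_1}^{-1}\Big(F_0+\sum_{k=1}^K\chi(2^{-k}t)|v_t|^p\Big),\\
 v&=\Box_{c_2}^{-1}\Big(G_0+\sum_{k=1}^K\chi(2^{-k}t)|u_t|^q\Big).
\end{aligned}
\end{equation}
By uniqueness, a $C^1$-solution of \eqref{eq:trunc} equals $(\beta u^\flat,\beta v^\flat)$ for $t\le2$.
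It therefore continues $(u^\flat,v^\flat)$ as a solution of the original equations up to time $2^K$.

\medskip
\noindent\textbf{Step 2. Iteration.}
Let $C_0$ be a large fixed constant. Suppose that two positive sequences satisfy
$A_0,B_0\ge C_0\ep$ and
\begin{equation}\label{eq:seq}
 A_k\ge C_02^{k(1-p)}\cQ_p(B;k),\qquad B_k\ge C_02^{k(1-q)}\cQ_q(A;k),\qquad1\le k\le K.
\end{equation}
We claim that every Picard iterate of \eqref{eq:trunc}, starting from zero, has the form
\[
 u=\sum_{j=0}^K(\Box_{c_1}^{-1}F_j)(2^{-j}t,2^{-j}x),\qquad
 v=\sum_{j=0}^K(\Box_{c_2}^{-1}G_j)(2^{-j}t,2^{-j}x),
\]
with $c_1$-sources $F_j$ of size $A_j$ and $c_2$-sources $G_j$ of size $B_j$.
If one iterate has this form, then for $1\le k\le K$ the source $F_k$ of the next one is
\[
 2^{k(2-p)}\chi(t)\Big|\sum_jD_{2^{k-j}}\partial_t\Box_{c_2}^{-1}G_j\Big|^p .
\]
The terms with $j\ge k+2$ vanish on $\supp\chi$. By Proposition~\ref{prop:nonlin} and
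\eqref{eq:seq}, this is a $c_1$-source of size $A_k$. The same argument applies to $G_k$,
and the claim follows.

By \eqref{W2}, the time derivatives of the iterates are uniformly bounded. The argument in
Lemma~\ref{lem:local} then gives convergence in $C^1$ on bounded time intervals.
So the solution exists up to time $2^K$ whenever such sequences exist.

\medskip
\noindent\textbf{Step 3. Dyadic sums.}
If $1<m<2$, then
\begin{equation}\label{eq:Q1}
 \cQ_m(B;k)\les\sum_{j=0}^{k+1}2^jB_j^m .
\end{equation}
To see this, put $b_j=2^{j/m}B_j$ and $\tilde b_i=\sum_{l=i}^{k+1}2^{(i-l)/m}b_l$. Then
\[
 \cQ_m(B;k)=\sum_{i\le j}2^{-(j-i)(\frac1m-\frac12)}b_j\tilde b_i^{\,m-1},
\]
and the inequalities of Young and H\"older apply.

Next, let $m>1$, and suppose that $2^{\alpha j}A_j$ is nondecreasing, where
\begin{equation}\label{eq:alpha}
 \alpha>0,\qquad\alpha(m-1)<\tfrac12,\qquad\alpha m<1 .
\end{equation}
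Insert $A_j\le2^{\alpha(k+1-j)}A_{k+1}$, and sum geometric series in $l$, $i$ and $j$, in this order.
This gives
\begin{equation}\label{eq:Q2}
 \cQ_m(A;k)\les2^kA_{k+1}^m .
\end{equation}

Suppose that $\Gamma\ge0$. Then $p\le q\le(2p+1)/p^2$, so $p\le(1+\sqrt5)/2<2$. Put
\[
 \la=\frac{\Gamma}{pq-1},\qquad\alpha=(p-1)(1+\la)=\frac{p^2-1}{p(pq-1)} .
\]
If $p<q$, this $\alpha$ satisfies \eqref{eq:alpha} with $m=q$. Indeed, $\alpha q<1$ is
equivalent to $p<q$. Moreover, $\alpha(q-1)$ increases with $q$, and its value at
$q=(2p+1)/p^2$ is
\[
 \frac{p-1}{p^2}\,\big(2-(p-1)^2\big)<\frac14\cdot2 .
\]

\medskip
\noindent\textbf{Step 4. Choice of the sequences.}
When $\Gamma\ge0$, \eqref{eq:Q1} shows that the first inequality in \eqref{eq:seq} follows from
\begin{equation}\label{eq:close}
 C_1\sum_{j=0}^{K+1}2^jB_j^p\le2^{k(p-1)}A_k,\qquad1\le k\le K,
\end{equation}
with a fixed $C_1$. Put $M=2C_1C_0^p$. Below, $\delta$ is a small constant, and $\ep$ is small.

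\smallskip
\emph{Case $\Gamma\ge0$, $p=q$.} Take $A_0=B_0=C_0\ep$, and $A_j=B_j=M\ep^p2^{-(p-1)j}$ for $j\ge1$.
The two inequalities in \eqref{eq:seq} coincide. Since $1+p-p^2=p\Gamma/(p+1)$,
\eqref{eq:close} holds as soon as
\[
 \ep^{p(p-1)}\sum_{j=1}^{K+1}2^{jp\Gamma/(p+1)}\le\delta .
\]
This allows $2^K\simeq\ep^{-(p^2-1)/\Gamma}$ if $\Gamma>0$, and $K\simeq\ep^{-p(p-1)}$ if $\Gamma=0$.

\smallskip
In the next two cases we choose a decreasing sequence $A$ to which \eqref{eq:Q2} applies with
$m=q$. We then set
\[
 B_0=C_0\ep,\qquad B_j=C_22^{j(2-q)}A_j^q\quad(j\ge1),
\]
with $C_2$ so large that the second inequality in \eqref{eq:seq} holds.

\smallskip
\emph{Case $\Gamma>0$, $p<q$.} Take $A_j=C_0\ep2^{-\alpha j}$. For $j,k\ge1$,
\[
 2^{j/p}B_j\simeq\ep(\ep2^{j\la})^{q-1},\qquad2^{k(p-1)}A_k=C_0\ep^p(\ep2^{k\la})^{1-p}.
\]
If $\ep2^{K\la}\le\delta$, the left side of \eqref{eq:close} is $O(\ep^p)$, and the right side is
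at least $C_0\delta^{1-p}\ep^p$. This allows $2^K\simeq\ep^{-1/\la}$.

\smallskip
\emph{Case $\Gamma=0$, $p<q$.} Fix $\delta_0>0$ such that $p-1+\delta_0$ still satisfies
\eqref{eq:alpha} with $m=q$. Take $A_j=2^{-(p-1)j}(C_0\ep2^{-\delta_0j}+M\ep^p)$. Then
$2^{j/p}B_j=C_2(C_0\ep2^{-\delta_0j}+M\ep^p)^q$ for $j\ge1$, so
\[
 \sum_{j=0}^{K+1}2^jB_j^p\le(C_0\ep)^p+C\ep^{pq}+CK\ep^{p^2q}.
\]
The right side of \eqref{eq:close} is at least $M\ep^p$. So \eqref{eq:close} holds for
$K\le\delta\ep^{-p(pq-1)}$.

\smallskip
\emph{Case $\Gamma<0$.} Take $p_0$ slightly below $\min\{p,(1+\sqrt5)/2\}$, and let
$q_0=(2p_0+1)/p_0^2$. Then $1<p_0<q_0<q$ and $\Gamma(p_0,q_0)=0$. Put
\[
 A_j=C_0\ep2^{-(p_0-1)j},\qquad B_j=C_0\ep2^{-(1/p_0+q-q_0)j}.
\]
Both sequences have sum at most $1$, so $\cQ_m$ decreases with $m$.
By \eqref{eq:Q1} and \eqref{eq:Q2},
\begin{align*}
 2^{k(1-p)}\cQ_p(B;k)&\le2^{k(1-p_0)}\cQ_{p_0}(B;k)\les\ep^{p_0-1}A_k,\\
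 2^{k(1-q)}\cQ_q(A;k)&\le2^{k(1-q)}\cQ_{q_0}(A;k)\les\ep^{q_0-1}B_k .
\end{align*}
Thus \eqref{eq:seq} holds for every $K$, and the solution is global.
\end{proof}

\section{Finite-Time Blow-Up}\label{sec:blow}

We return to the initial time $t=0$, and let the data be supported in $r<R$, with $R\ge1$.

\subsection{A discrete Kato-type lemma}

\begin{lemma}\label{lem:kato}
Let $\nu>1$, $C_1\ge1$, $0<\mu\le1/2$, and let $\ell\ge1$ be an integer. Suppose that positive
numbers $x_k$ satisfy
\[
 C_1^{-1}\Big(\mu+\sum_{j=k_1}^{k-\ell}x_j^\nu\Big)\le x_k\le C_1,\qquad k_1\le k\le K .
\]
Then $K-k_1\le C\mu^{1-\nu}$, where $C$ depends only on $\nu$, $\ell$ and $C_1$.
\end{lemma}

\begin{proof}
Put $\Sigma_k=\mu+\sum_{j=k_1}^kx_j^\nu$. For $k_1\le k\le K-\ell$ we have $\Sigma_k\le C_1^2$ and
$\Sigma_{k+\ell}\ge\Sigma_k+C_1^{-\nu}\Sigma_k^\nu$. In this range, at most
$1+C(2^i\mu)^{1-\nu}$ of the numbers $\Sigma_{k_1+n\ell}$ lie in $[2^i\mu,2^{i+1}\mu)$.
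Sum over $0\le i\les\log(1/\mu)$.
\end{proof}

\subsection{Dyadic source integrals and subcritical blow-up}

Let $c=\min\{c_1,c_2\}<1$ and $\Lambda=2/(1-c)$. Fix integers $k_0$ and $\ell$ with
$2^{k_0}\ge8R/c$ and $2^\ell\ge16\Lambda$. An integer $k$ is \emph{admissible} if $k\ge k_0$
and $2\Lambda2^k<T_\ep$.

\begin{lemma}[Reverse dyadic inequalities]\label{lem:reverse}
Let $p,q>1$. There are numbers $a_k,b_k\ge0$, defined for admissible $k$, such that
\begin{gather}
 2^{2k}a_k\les\int_0^{\Lambda2^k}\!\!\int|v_t|^p\,dxdt,\qquad
 2^{2k}b_k\les\int_0^{\Lambda2^k}\!\!\int|u_t|^q\,dxdt,\label{eq:mass}\\
 a_k\gtrsim2^{k(1-p)}\sum_{j=k_0}^{k-\ell}2^jb_j^p,\qquad
 b_k\gtrsim2^{k(1-q)}\sum_{j=k_0}^{k-\ell}2^ja_j^q .\label{eq:reverse}
\end{gather}
The numbers $M_k=2^{k(p-1)}a_k$ and $N_k=2^{k(q-1)}b_k$ have two further properties.
\begin{enumerate}
\item[(i)] For small $\ep$, we have $M_k\gtrsim\ep^p$ if $(f_2,g_2)(0)\ne0$, and
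$N_k\gtrsim\ep^q$ if $(f_1,g_1)(0)\ne0$.
\item[(ii)] If the solution is global and the data are not all zero, then $\liminf M_k>0$ and
$\liminf N_k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is symmetric in the two components, so we may take $c_1=c$ and $c_2=1$.
With a bar denoting the spherical mean, put
\[
 U=r\bar u,\quad V=r\bar v,\quad P=r\overline{|v_t|^p}\ge r^{1-p}|V_t|^p,\quad
 Q=r\overline{|u_t|^q}\ge r^{1-q}|U_t|^q .
\]
Then $U$ and $V$ are free waves plus the integrals \eqref{eq:rad1}, with $rF=P$ and $rF=Q$
respectively. The free waves vanish for $|r-c_it|\ge R$. Define
\begin{align*}
 a_k&=2^{-k}\iint_{\mathcal D_k}P\,drdt,&\mathcal D_k&=\{2^k\le r-ct\le2^{k+1},\ 0\le t\le\Lambda2^k\},\\
 b_k&=2^{-k}\iint_{\mathcal D_k'}Q\,drdt,&\mathcal D_k'&=\{2^k\le t\le2^{k+1},\ r\ge ct/2\}.
\end{align*}
On both sets $r\gtrsim2^k$, which gives \eqref{eq:mass}.

\smallskip
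\emph{The slow wave.} For $\sigma\ge R$, \eqref{eq:rad2} gives
$U_t(t,ct+\sigma)\ge\frac12\int_0^tP(t',ct'+\sigma)\,dt'$. Let $2^k\le t\le2^{k+1}$ and
$k_0\le j\le k-\ell$. Integration in $\sigma$, followed by H\"older's inequality, gives
\[
 \int_{ct+2^j}^{ct+2^{j+1}}U_t\,dr\ge2^{j-1}a_j,\qquad
 \int_{ct+2^j}^{ct+2^{j+1}}|U_t|^q\,dr\gtrsim2^ja_j^q .
\]
These intervals do not overlap, and $r\simeq2^k$ on them. Summing in $j$ and integrating in $t$
proves the second inequality in \eqref{eq:reverse}.

\smallskip
\emph{The fast wave.} The set $\mathcal D_k$ contains
\begin{equation}\label{eq:box}
 \big\{\tfrac54\,2^k\le(1-c)r\le\tfrac74\,2^k,\quad -R\le t-r\le2^{k-2}\big\}.
\end{equation}
Fix such an $r$ and put $Y(\rho)=V(r+\rho,r)$. Since $Y(-R)=0$, Hardy's inequality gives
\begin{equation}\label{eq:hardy}
 \int_{-R}^{2^{k-2}}|V_t(r+\rho,r)|^p\,d\rho\gtrsim\int_{-R}^{2^{k-2}}\frac{|Y(\rho)|^p}{(\rho+R)^p}\,d\rho .
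\end{equation}
For $\rho\ge R$, \eqref{eq:rad1} reads
\begin{equation}\label{eq:Y}
 Y(\rho)=\frac12\iint_{|\rho-t'|\le r'\le2r+\rho-t'}Q(t',r')\,dr'dt'\ge0 .
\end{equation}
Let $k_0\le j\le k-\ell$. A point $(t',r')\in\mathcal D_j'\cap\supp Q$ satisfies
$ct'/2\le r'\le t'+R$. It lies in the domain of \eqref{eq:Y} whenever $|\rho-t'|\le ct'/2$.
By Fubini's theorem and H\"older's inequality,
\[
 \int_{2^{j-1}}^{2^{j+2}}Y\,d\rho\gtrsim2^{2j}b_j,\qquad
 \int_{2^{j-1}}^{2^{j+2}}\frac{Y^p}{(\rho+R)^p}\,d\rho\gtrsim2^jb_j^p .
\]
These intervals have bounded overlap. Summing in $j$, using \eqref{eq:hardy} and integrating
in $r$ proves the first inequality in \eqref{eq:reverse}.

\smallskip
\emph{Proof of} (i). Suppose $(f_i,g_i)(0)\ne0$, and extend $\bar f_i,\bar g_i$ evenly. For
$t\ge2R/c$, the time derivative of the corresponding free wave is $\frac\ep2h(r-c_it)$, where
$h=r\bar g_i-c_i(r\bar f_i)'$. The two terms of $h$ have opposite parity, so $h\not\equiv0$.
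Also $h$ is continuous and $\int h=0$. Hence $h$ has a positive lower bound on an interval
$J\subset(-R,R)$.

For $r-c_it\in J$, the integrand in \eqref{eq:rad2} can be negative only when $t'\le R/c$.
By Lemma~\ref{lem:local}, its negative part contributes $O(\ep^p+\ep^q)$. So on this strip
$U_t\gtrsim\ep$ if $i=1$, and $V_t\gtrsim\ep$ if $i=2$. Integrating over the part of the strip in
$\mathcal D_k'$ or in \eqref{eq:box}, respectively, proves (i).

\smallskip
\emph{Proof of} (ii). Suppose $Q=0$ for $t>R$. Then $u_t=0$ there, and integrating the first
equation over $\R^3$ gives $v_t=0$. So $u$ and $v$ are harmonic with compact support, hence zero.
By backward uniqueness the data vanish, contrary to assumption.

Thus $Q(t',r')>0$ for some $t'>R$ and $r'>0$. By \eqref{eq:Y}, $Y$ has a positive lower bound on a
fixed neighborhood of $t'$, uniformly for large $r$. Then \eqref{eq:hardy} gives $\liminf M_k>0$.
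In particular some $a_j$ is positive, and \eqref{eq:reverse} gives $\liminf N_k>0$.
\end{proof}

From now on $p\le q$ and $\Gamma\ge0$, so $p<2$ and $pq<3$. The next bound comes from the
standard test function argument.

\begin{lemma}[Upper bound at one scale]\label{lem:apriori}
There is a constant $C_*$ with the following property. If $k$ is admissible, $M_k\ge\mu>0$, and
\begin{equation}\label{eq:large}
 \min\{\mu2^{k(3-p)},\ \mu^q2^{k(4-pq)}\}\ge C_*\ep,
\end{equation}
then $M_k\les2^{-kp\Gamma/(pq-1)}$. If $p=q$, then $N_k$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $T=\Lambda2^k$ and $\varphi(t)=\min\{1,(2-t/T)_+\}^{p'}$. Then
$T|\varphi'|\les\varphi^{1/p}\le\varphi^{1/q}$. Put $\mathcal I=\iint\varphi|v_t|^p$ and
$\mathcal J=\iint\varphi|u_t|^q$. Integrating the first equation against $\varphi$ gives
$\mathcal I+\ep\int g_1=-\iint\varphi'u_t$, and similarly for the second. By H\"older's inequality
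and finite speed of propagation,
\[
 \mathcal I\le C\ep+CT^{3-4/q}\mathcal J^{1/q},\qquad
 \mathcal J\le C\ep+CT^{3-4/p}\mathcal I^{1/p}.
\]
By \eqref{eq:mass}, $\mathcal I\gtrsim\mu T^{3-p}$. For large $C_*$, the term $C\ep$ in the first
inequality can thus be absorbed. This gives $\mathcal J\gtrsim\mu^qT^{4-pq}$, so it can also be
absorbed in the second. Combining the two inequalities, we get
\[
 \mathcal I\les T^{3-\frac{p+1}{pq-1}},\qquad\mathcal J\les T^{3-\frac{q+1}{pq-1}} .
\]
The lemma follows from \eqref{eq:mass} and $\frac{p+1}{pq-1}-p=\frac{p\Gamma}{pq-1}$.
\end{proof}

We apply these lemmas in two situations.
\begin{itemize}
\item For part (2) of Theorem~\ref{thm:main}, fix $\ep$ and suppose that the solution is global.
By Lemma~\ref{lem:reverse}(ii), there is $\mu\in(0,\frac12]$ such that $M_k\ge\mu$ and
\eqref{eq:large} hold for all large $k$.
\item For part (3), we first translate in $x$ so that $(f_2,g_2)(0)\ne0$. By
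Lemma~\ref{lem:reverse}(i), $M_k\ge\mu$ for all admissible $k$, with $\mu\simeq\ep^p$.
Condition \eqref{eq:large} holds once
\[
 2^k\ge C\ep^{-\gamma},\qquad\gamma=\max\Big\{\frac{p-1}{3-p},\ \frac{pq-1}{4-pq}\Big\}.
\]
\end{itemize}
In both situations, Lemma~\ref{lem:apriori} gives an index $k_1\ge k_0$ such that
\begin{equation}\label{eq:two}
 \mu\le M_k\les2^{-kp\Gamma/(pq-1)}\qquad\text{for all admissible }k\ge k_1 .
\end{equation}
In the second situation, $2^{k_1}\simeq\ep^{-\gamma}$.

Let $\Gamma>0$. In the first situation, \eqref{eq:two} fails for large $k$, a contradiction.
In the second, every admissible $k$ satisfies $2^k\les\ep^{-\gamma}+\ep^{-(pq-1)/\Gamma}$.
Since $\Gamma<3-pq$, we have $\gamma<(pq-1)/\Gamma$. Hence $T_\ep\les\ep^{-(pq-1)/\Gamma}$.

\subsection{Critical blow-up}

Let $\Gamma=0$, and let $K\ge k_1$ be admissible. By \eqref{eq:two}, $\mu\le M_k\les1$ for
$k_1\le k\le K$.

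Suppose first that $p<q$. Keeping only the last term of the second sum in \eqref{eq:reverse},
we get, for $k_1+\ell\le j\le K$,
\[
 2^jb_j^p\gtrsim2^{j(1+2p-p^2q)}M_{j-\ell}^{pq}=M_{j-\ell}^{pq}.
\]
The first inequality in \eqref{eq:reverse} then yields
\[
 M_k\gtrsim\mu+\sum_{j=k_1}^{k-2\ell}M_j^{pq}.
\]
Lemma~\ref{lem:kato} gives $K\le k_1+C\mu^{1-pq}$.

If $p=q$, then $p(p-1)=1$, so $2^ja_j^p=M_j^p$ and $2^jb_j^p=N_j^p$. The numbers $x_k=M_k+N_k$
are bounded by Lemma~\ref{lem:apriori}. Adding the two inequalities in \eqref{eq:reverse} gives
\[
 x_k\gtrsim\mu+\sum_{j=k_1}^{k-\ell}x_j^p .
\]
Lemma~\ref{lem:kato} gives $K\le k_1+C\mu^{1-p}$.

In either case the admissible integers are bounded, so the solution cannot be global.
This proves part (2). For part (3), we have $\mu\simeq\ep^p$ and $k_1\les\log(1/\ep)$. Hence
\[
 \log T_\ep\les\ep^{-p(pq-1)}\quad(p<q),\qquad\log T_\ep\les\ep^{-p(p-1)}\quad(p=q).
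\]
Together with Theorem~\ref{thm:exist}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
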